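\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}

\begin{document}

\title{A short proof of two-color Ramsey lower bounds\\ for bounded degree hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that for every $k\ge3$, all large $\Delta$ and all $n\ge\Delta$, an explicit $k$-uniform hypergraph $H$ with $n$ vertices and maximum degree at most $\Delta$ has two-color Ramsey number
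\[
        r(H)\ge \tw_{k-1}(c_k\Delta\log\Delta)\,n,
\]
where $c_k>0$ depends only on $k$ and $\tw$ is the tower function. This contains a theorem of Fan and Lin, which has $\log\log\Delta$ in place of $\log\Delta$ and assumes $n\ge2^\Delta$. The proof uses no expanders, random hypergraphs or concentration inequalities.
\end{abstract}

\section{Introduction}\label{sec:introduction}

For $k$-uniform hypergraphs ($k$-graphs) $G$ and $H$, let $r(G,H)$ be the least $N$ for which every red/blue coloring of the complete $k$-graph $K_N^{(k)}$ has a red copy of $G$ or a blue copy of $H$. This number is finite by Ramsey's theorem~\cite{Ramsey}, and $r(H)=r(H,H)$ is called the Ramsey number of $H$. Bounds for it are usually expressed through the towers $\tw_1(x)=x$ and $\tw_{j+1}(x)=2^{\tw_j(x)}$.

For cliques of uniformity $k\ge3$, the Erd\H{o}s--Hajnal stepping-up lemma (see~\cite{GRS}) and a theorem of Erd\H{o}s and Rado~\cite{ERado} place $r(K_n^{(k)})$ between $\tw_{k-1}(\Omega_k(n^2))$ and $\tw_k(O_k(n))$.

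Ramsey numbers are far smaller when the degrees are bounded. Chv\'atal, R\"odl, Szemer\'edi and Trotter~\cite{CRST} showed that $r(H)=O_\Delta(n)$ for graphs $H$ with $n$ vertices and maximum degree $\Delta$. The optimal implied constant is $2^{\Theta(\Delta)}$, by a construction of Graham, R\"odl and Ruci\'nski~\cite{GRR} and a recent upper bound of Dragani\'c and Sudakov~\cite{DS}.

Linear bounds for hypergraphs were first obtained in~\cite{CFKO1,CFKO2,NORS}. It is now known that $r(H)\le\tw_k(O_k(\Delta))\,n$ for every $n$-vertex $k$-graph of maximum degree $\Delta$. This is due to Conlon, Fox and Sudakov~\cite{CFS09} for $k\ge4$ and to Dragani\'c and Sudakov~\cite{DS} for $k=3$. The question of a matching lower bound was raised in~\cite{CFS09}.

\begin{problem}\label{problem:CFS}
Given $k\ge3$, is there $c>0$ such that, for every $\Delta$ and all large $n$, some $n$-vertex $k$-graph $H$ of maximum degree at most $\Delta$ has $r(H)\ge\tw_k(c\Delta)\,n$?
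\end{problem}

Brada\v{c}, Hunter and Sudakov~\cite{BHS} proved such a bound for four colors. Building on their method, Fan and Lin~\cite{FL} obtained the two-color bound $\tw_{k-1}(c_k\Delta\log\log\Delta)\,n$ for $\Delta\ge1/c_k$ and $n\ge2^\Delta$. Both proofs superimpose a random hypergraph and many pseudorandomly placed gadgets made from expanders, and then follow this structure through a reverse induction on the uniformity.

We prove the theorem of Fan and Lin by a more direct route, which also gives a somewhat stronger statement. For triples it reads as follows.

\begin{theorem}\label{thm:base-three}
If $\Delta$ is large enough and $n\ge\Delta$, then some $n$-vertex $3$-graph $H$ of maximum degree at most $\Delta$ satisfies $r(H)\ge2^{(\Delta\log\Delta)/1000}\,n$.
\end{theorem}

With one more lemma, the same argument covers every uniformity.

\begin{theorem}\label{main}
For each $k\ge3$ there is $c_k>0$ with the following property. For all integers $\Delta\ge1/c_k$ and $n\ge\Delta$, some $n$-vertex $k$-graph $H$ of maximum degree at most $\Delta$ satisfies
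\[
        r(H)\ge\tw_{k-1}(c_k\Delta\log\Delta)\,n.
\]
\end{theorem}

Two things make the proof short. First, the stepping up is done for a single small hypergraph that does not depend on $n$. The factor $n$ is gained afterwards, by attaching a power of a tight path. Second, the small hypergraph consists of classes of constant size, any two of which span a clique. This structure survives the deletion of vertices and of whole classes, so the pigeonhole principle can take the place of expansion.

Several ingredients are borrowed, although we prove everything that the theorems need. The coloring of triples, and the use of a small clique to exclude blue copies, are taken from Fan and Lin~\cite{FL}. Colorings of triples of this kind appear earlier in work of Conlon, Fox and Sudakov~\cite{CFS10}. Section~\ref{sec:stepping} and the blue half of Lemma~\ref{lem:step} are the classical argument of Erd\H{o}s and Hajnal. Hypergraphs with $O(\Delta)$ vertices, maximum degree $\Delta$ and tower-type four-color Ramsey number were constructed, in a different way, in~\cite{CFS09,BFS}. Colorings built from red cliques of order $n-1$ go back to Chv\'atal and Harary~\cite{CH} and Burr~\cite{Burr}, and Boyadzhiyska and Lo~\cite{BL} used the fact that a red tight path can be trapped inside one such clique.

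Section~\ref{sec:stepping} describes the stepping-up coloring. Section~\ref{sec:technical} contains the three lemmas, and Section~\ref{sec:proofs} deduces the theorems from them.

\section{Stepping up and colorings}\label{sec:stepping}

Logarithms are to base $2$, and $[N]=\{1,\ldots,N\}$. In a coloring of $\ell$-sets, a \emph{red clique} is a set all of whose $\ell$-subsets are red, and likewise for blue. For sets of integers, $P<Q$ means that every element of $P$ is less than every element of $Q$.

Number the binary digits of the integers in $\{0,\ldots,2^N-1\}$ from $1$ to $N$, starting with the least significant. For $x<y$ in this range, let $\delta(x,y)\in[N]$ be the highest position at which $x$ and $y$ differ. At that position $x$ has digit $0$ and $y$ has digit $1$.

\medskip
\noindent\textbf{Property A.} If $x<y<z$, then $\delta(x,y)\ne\delta(y,z)$ and $\delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}$.

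\medskip
Indeed, $y$ has digit $1$ at $\delta(x,y)$ and digit $0$ at $\delta(y,z)$, so these positions are distinct. The numbers $x$ and $z$ differ at the higher of the two and agree above it.

The \emph{$\delta$-sequence} of $X=\{x_1<\cdots<x_r\}$ is $(\delta_1,\ldots,\delta_{r-1})$, where $\delta_i=\delta(x_i,x_{i+1})$. Write $D(X)$ for the set of its terms. Call $X$ \emph{increasing} or \emph{decreasing} if its $\delta$-sequence is strictly so, and \emph{monotone} in either case. By Property~A, every triple is increasing or decreasing, but not both. A nonempty monotone set $X$ has $|D(X)|=|X|-1$.

\medskip
\noindent\textbf{Property B.} Let $X$ be monotone. Every $Y\subseteq X$ is monotone in the same direction and has $D(Y)\subseteq D(X)$. Every subset of $D(X)$ arises in this way. If $Y,Z\subseteq X$ are disjoint, then so are $D(Y)$ and $D(Z)$.

\medskip
If $X$ is decreasing, then Property~A gives $\delta(x_i,x_j)=\delta_i$ for $i<j$, so $D(Y)=\{\delta_i:x_i\in Y,\ x_i\ne\max Y\}$. If $X$ is increasing, then $\delta(x_i,x_j)=\delta_{j-1}$, so $D(Y)=\{\delta_{j-1}:x_j\in Y,\ x_j\ne\min Y\}$. All three assertions can be read off from these formulas.

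Now let $\ell\ge3$, and let $\phi$ be a red/blue coloring of the $\ell$-subsets of $[N]$. Its \emph{step-up} $\psi$ colors each $(\ell+1)$-subset $X$ of $\{0,\ldots,2^N-1\}$ by
\[
\psi(X)=
\begin{cases}
\phi(D(X)),&\text{if $X$ is monotone},\\
\red,&\text{if $X$ is not monotone and $\delta_1>\delta_2$},\\
\blue,&\text{if $X$ is not monotone and $\delta_1<\delta_2$}.
\end{cases}
\]

\medskip
\noindent\textbf{Property C.} If $X$ is a monotone red (blue) clique of $\psi$, then $D(X)$ is a red (blue) clique of~$\phi$.

\medskip
This holds because, by Property~B, each $\ell$-subset of $D(X)$ equals $D(Y)$ for some monotone $(\ell+1)$-set $Y\subseteq X$.

\medskip
\noindent\textbf{Property D.} Let $X$ be a red or blue clique of $\psi$, and let $Y\subseteq X$ be such that at least $\ell-3$ elements of $X$ exceed $\max Y$. Then $Y=P\cup Q$ for some monotone sets $P<Q$. If $X$ is red, we may take $P$ decreasing and $Q$ increasing.

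\medskip
To see this, let $(\delta_i)$ be the $\delta$-sequence of $Y$. Any four consecutive elements of $Y$ are the first four elements of an $(\ell+1)$-subset of $X$. If $X$ is red, the pattern $\delta_i<\delta_{i+1}>\delta_{i+2}$ therefore never occurs. As consecutive terms are distinct, the sequence has the form $\delta_1>\cdots>\delta_p<\delta_{p+1}<\cdots$, where $\delta_p$ may be the first or last term. Let $P$ consist of the first $p$ elements of $Y$, and let $Q=Y\setminus P$. If $X$ is blue, reverse the inequalities between the $\delta_i$.

\section{Technical lemmas}\label{sec:technical}

All three lemmas concern the following hypergraph.

\begin{definition}\label{def:G}
For $m\ge2$ and $s\ge\ell\ge3$, the $\ell$-graph $G^{(\ell)}(m,s)$ has $m$ disjoint vertex classes of size $s$. Its edges are the $\ell$-sets contained in the union of two classes.
\end{definition}

Thus a red copy of $G^{(\ell)}(m,s)$ is a family of $m$ disjoint $s$-sets such that the union of any two is a red clique. We start at uniformity three. This is the only place where randomness is used.

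\begin{lemma}\label{lem:base}
For all integers $m,q\ge2$, we have $r\bigl(G^{(3)}(5m,3),K_{q+2}^{(3)}\bigr)>q^m$.
\end{lemma}

\begin{proof}
Give each pair $xy$ in $[q^m]$ an independent, uniformly random label $\xi(xy)\in[q]$. Color a triple $x<y<z$ red if $\xi(xy)=\xi(xz)$, and blue otherwise. In any set of $q+2$ vertices, two of the pairs containing the least vertex have the same label. So there is no blue $K_{q+2}^{(3)}$.

Given a red $G^{(3)}(5m,3)$, pick two vertices $a_i<b_i$ from each class, and number the classes so that $a_1<\cdots<a_{5m}$. For $i<j$ the triple $a_i<a_j<b_j$ is red, so
\[
        \xi(a_ia_j)=\xi(a_ib_j)\qquad(1\le i<j\le5m).
\]
For a fixed choice of the $10m$ distinct vertices $a_i,b_i$, no pair occurs twice in these equations. Hence they all hold with probability $q^{-\binom{5m}2}$. There are at most $q^{10m^2}$ choices, and $10m^2<\binom{5m}2$ for $m\ge2$. Thus with positive probability there is no red copy.
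\end{proof}

Next we raise the uniformity by one, at the cost of a constant factor in each parameter.

\begin{lemma}\label{lem:step}
Let $m\ge2$ and $s,t\ge\ell\ge3$, and let $N$ be a positive integer. Then
\[
        r\bigl(G^{(\ell)}(m,s),K_t^{(\ell)}\bigr)>N
        \quad\Longrightarrow\quad
        r\bigl(G^{(\ell+1)}(2m,3s),K_{3t}^{(\ell+1)}\bigr)>2^N.
\]
\end{lemma}

\begin{proof}
Let $\phi$ color the $\ell$-subsets of $[N]$ with no red $G^{(\ell)}(m,s)$ and no blue $K_t^{(\ell)}$, and let $\psi$ be its step-up.

Suppose that $\psi$ has a blue clique of size $3t$. Since $t-1\ge\ell-3$, Property~D splits its first $2t+1$ elements into two monotone sets. One of them has at least $t+1$ elements. By Property~C, $\phi$ then has a blue clique of size $t$, a contradiction.

Suppose that $\psi$ has a red $G^{(\ell+1)}(2m,3s)$, with classes $A_1,\ldots,A_{2m}$. Let $Y_i$ consist of the first $2s+3$ elements of $A_i$. Let $T_i$ be the middle triple of $Y_i$, which occupies positions $s+1,s+2,s+3$. By the pigeonhole principle, we may renumber so that $T_1,\ldots,T_m$ are all decreasing or all increasing. For $i\in[m]$, let $B_i$ consist of the first $s+1$ elements of $Y_i$ in the decreasing case, and of the last $s+1$ elements of $Y_i$ in the increasing case.

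We claim that $B_i\cup B_j$ is monotone for all distinct $i,j\in[m]$. At least $s-3\ge\ell-3$ elements of the red clique $A_i\cup A_j$ exceed $\max(Y_i\cup Y_j)$. So Property~D gives $Y_i\cup Y_j=P\cup Q$, where $P<Q$, the set $P$ is decreasing and the set $Q$ is increasing. In the decreasing case, $T_i\not\subseteq Q$ by Property~B. Hence $\max B_i=\min T_i$ lies in $P$, and so $B_i\subseteq P$. For the same reason $B_j\subseteq P$. In the increasing case $T_i\not\subseteq P$, so $\min B_i=\max T_i$ lies in $Q$. Thus $B_i\subseteq Q$, and likewise $B_j\subseteq Q$. This proves the claim.

By Properties~B and~C, the sets $D(B_1),\ldots,D(B_m)$ are pairwise disjoint $s$-sets, and the union of any two is a red clique of $\phi$. They form a red $G^{(\ell)}(m,s)$, a contradiction.
\end{proof}

The last lemma turns an off-diagonal bound into a diagonal one and supplies the factor $n$.

\begin{lemma}\label{lem:blowup}
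Let $m\ge2$ and $s,t\ge k\ge3$, and let $N$ be a positive integer with $r\bigl(G^{(k)}(m,s),K_t^{(k)}\bigr)>N$. If
\begin{equation}\label{eq:degree}
        n\ge\Delta\ge m(2s)^{k-1}+(2kt)^{k-1},
\end{equation}
then some $n$-vertex $k$-graph $H$ of maximum degree at most $\Delta$ has $r(H)>N(n-1)$.
\end{lemma}

\begin{proof}
Note that $n\ge ms$ and $n\ge kt$. Place a copy $G$ of $G^{(k)}(m,s)$ in $[n]$ so that its classes $A_1,\ldots,A_m$ are intervals. Let $H$ be the $k$-graph on $[n]$ whose edges are those of $G$ together with all $k$-sets $e$ such that $\max e-\min e<kt$. A vertex lies in at most $m(2s)^{k-1}$ edges of the first kind and at most $(2kt)^{k-1}$ of the second, so its degree is at most $\Delta$.

Let $\phi$ color the $k$-subsets of $[N]$ with no red $G^{(k)}(m,s)$ and no blue $K_t^{(k)}$. Take disjoint parts $V_1,\ldots,V_N$ of size $n-1$, and color the $k$-subsets of their union as follows.
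\begin{itemize}
\item A $k$-set inside one part is red.
\item A $k$-set meeting $k$ different parts $V_{x_1},\ldots,V_{x_k}$ gets the color $\phi(\{x_1,\ldots,x_k\})$.
\item Every other $k$-set is blue.
\end{itemize}
Suppose that there is a monochromatic copy of $H$, and identify its vertices with $[n]$.

If the copy is blue, then $[kt]$ is a blue clique. It has fewer than $k$ vertices in each part, so it meets at least $t$ parts. The indices of these parts form a blue clique of $\phi$, a contradiction.

If the copy is red, then some part $V_x$ contains two vertices $u,v$ of $G$, since otherwise $\phi$ would have a red $G^{(k)}(m,s)$. By the definition of the coloring,
\begin{equation}\label{eq:trap}
        \text{an edge of $H$ with two vertices in $V_x$ lies entirely in $V_x$.}
\end{equation}
Choose $i\ne j$ with $u,v\in A_i\cup A_j$. Every vertex of $A_i\cup A_j$ lies in an edge containing both $u$ and $v$, so $A_i\cup A_j\subseteq V_x$ by~\eqref{eq:trap}. In particular, $V_x$ contains two consecutive elements of $[n]$. Any three consecutive elements of $[n]$ lie in a common edge of $H$, so repeated use of~\eqref{eq:trap} puts all of $[n]$ in $V_x$. This is impossible, because $|V_x|=n-1$.
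\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\noindent\textbf{Proof strategy.}
It remains to choose the parameters $m$ and $q$ in Lemma~\ref{lem:base}. The class size will depend only on $k$, so~\eqref{eq:degree} allows $m$ to be linear in $\Delta$ and $q$ to be a small power of $\Delta$. Then $q^m=2^{\Omega_k(\Delta\log\Delta)}$, and each use of Lemma~\ref{lem:step} adds one exponential. For triples no stepping up is needed.

\begin{proof}[Proof of Theorem~\ref{thm:base-three}]
Let $m=\lfloor\Delta/200\rfloor$ and $q=\lfloor\Delta^{1/3}\rfloor$. For large $\Delta$ we have $180m+36(q+2)^2\le\Delta$. By Lemma~\ref{lem:base}, we may therefore apply Lemma~\ref{lem:blowup} with $5m$ classes of size $3$ and with $t=q+2$. It gives $r(H)>q^m(n-1)\ge2^{m\log q-1}n$. Since $m\log q=(1/600-o(1))\Delta\log\Delta$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
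Let $m,q\ge2$. Start from Lemma~\ref{lem:base} and apply Lemma~\ref{lem:step} for $\ell=3,\ldots,k-1$. This is allowed because at uniformity $\ell$ the class size $3^{\ell-2}$ and the clique size $3^{\ell-3}(q+2)$ are both at least $\ell$. With $M=5\cdot2^{k-3}m$, $s=3^{k-2}$ and $t=3^{k-3}(q+2)$, we obtain
\[
        r\bigl(G^{(k)}(M,s),K_t^{(k)}\bigr)>\tw_{k-2}(q^m)=\tw_{k-1}(m\log q).
\]
There is a constant $C=C(k)$ such that $M(2s)^{k-1}+(2kt)^{k-1}\le C(m+q^{k-1})$. Take
\[
        m=\lfloor\Delta/(2C)\rfloor,\qquad q=\lfloor\Delta^{1/k}\rfloor.
\]
For all $\Delta\ge\Delta_0(k)$ we then have $m,q\ge2$, as well as
\[
        C(m+q^{k-1})\le\Delta
        \qquad\text{and}\qquad
        m\log q-1\ge\frac{\Delta\log\Delta}{3Ck}.
\]
For every $n\ge\Delta$, Lemma~\ref{lem:blowup} now gives an $n$-vertex $k$-graph $H$ of maximum degree at most $\Delta$ with
\[
        r(H)>\tw_{k-1}(m\log q)\cdot\frac n2
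        \ge\tw_{k-1}(m\log q-1)\,n
        \ge\tw_{k-1}\Bigl(\frac{\Delta\log\Delta}{3Ck}\Bigr)\,n.
\]
The middle step uses $\tw_j(x)\ge2\tw_j(x-1)$ for $j\ge2$ and $x\ge1$, which follows by induction on $j$. So the theorem holds with $c_k=\min\{1/(3Ck),1/\Delta_0(k)\}$.
\end{proof}

\section{Concluding remark}\label{sec:conclusion}

Theorem~\ref{main} is still one exponential short of Problem~\ref{problem:CFS}. For $k=3$, a better base coloring alone cannot close this gap. Condition~\eqref{eq:degree} forces $ms\le\Delta$ and $t\le\sqrt\Delta$, and the Erd\H{o}s--Rado argument~\cite{ERado} then gives
\[
        r\bigl(G^{(3)}(m,s),K_t^{(3)}\bigr)\le2^{r(K_\Delta,K_t)^2}\le\tw_3\bigl(O(\sqrt\Delta\log\Delta)\bigr).
\]
To reach $\tw_3(c\Delta)\,n$ along these lines, one would have to replace the clique that excludes blue copies by a larger and sparser hypergraph.

\end{document}
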